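\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\sharp$\medskip}
\newcommand{\step}[1]{\smallskip{\it Step #1}:}

\title{Random Periodic Solutions of Stochastic Differential Equations with Nondegenerate Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a time periodic semilinear stochastic differential equation in $\R^d$ with nondegenerate additive noise has a random periodic solution whenever the spectrum of its linear part lies on one side of the imaginary axis. The nonlinearity may be any sublinear map with two bounded continuous derivatives. No smallness, genericity or condition on Lyapunov exponents is assumed. We use Cartan's classification to control pairs of solutions, and then remove all zero Lyapunov exponents by a change of measure which preserves the law of the noise. In the plane, for bounded nonlinearities, the result holds for every hyperbolic linear part. An example shows that nondegeneracy cannot be dropped.
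\end{abstract}

\section{Introduction}

When a periodically forced system is also driven by noise, its trajectories no longer repeat themselves. The role of a periodic orbit is taken by a path which repeats once the noise has been shifted. Such paths were introduced by Zhao and Zheng \cite{ZZ}. Feng, Zhao and Zhou \cite{FZZ} studied them for the equation
\begin{equation}\label{sde}
du(t)=-Au(t)\,dt+F(t,u(t))\,dt+B_0(t)\,dW(t),\qquad u(s)=x\in\R^d.
\end{equation}
Here $A$ is a hyperbolic matrix and $W$ is a two-sided Brownian motion on $(\Omega,\mathcal F,P)$, with shifts $\theta_t$. We write $u(t,s,x,\omega)$ for the solution and assume:

\medskip\noindent{\bf Condition (P)} {\it $F$ and $B_0$ are periodic in $t$ with period $\tau>0$.}

\begin{defi}
A random periodic solution is a measurable map $Y:\R\times\Omega\to\R^d$ such that, almost surely, for all $s\le t$,
$$u(t,s,Y(s,\omega),\omega)=Y(t,\omega),\qquad Y(t+\tau,\omega)=Y(t,\theta_\tau\omega).$$
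\end{defi}
The solution is allowed to depend on the future of the noise.

Stationary and random periodic solutions are usually obtained from some form of contraction. This may be a small Lipschitz constant \cite{MZZ}, a two-point Lyapunov function \cite{UZ}, or a negative top Lyapunov exponent \cite{FGS}; see \cite{CGS} for isotropic flows with top exponent zero. Additive noise can, however, produce positive exponents \cite{CE}.

The main theorem of \cite{FZZ}, Theorem 2.4, asserts existence without contraction, for every bounded $F$ with bounded Jacobian and every $\frac12$-H\"older $B_0$. Its proof applies Schauder's theorem on a set defined through an equation $\alpha=K\alpha+B$, where $B>0$ and $K$ is a positive integral operator proportional to $\|\nabla F\|_\infty^2$. For large $\|\nabla F\|_\infty$ this equation has no nonnegative solution. Topological fixed point theorems are known to fail for random dynamical systems \cite{OO}, and the assertion is in fact false when the noise is degenerate (Theorem \ref{example}). The question is whether it holds for nondegenerate noise. We work under the following conditions.

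\medskip\noindent{\bf Condition (N)} {\it $B_0$ is bounded and measurable, and $B_0(t)$ has rank $d$ for almost every $t$.}

\medskip\noindent{\bf Condition (F)} {\it $F,\nabla F,\nabla^2F$ are continuous, $\nabla F$ and $\nabla^2F$ are bounded, and $\sup_t|F(t,u)|=o(|u|)$ as $|u|\to\infty$.}
\medskip

Our main result, Theorem \ref{main}, is that {\it under these conditions \eqref{sde} has a random periodic solution, in every dimension, if the real parts of the eigenvalues of $A$ all have the same sign}. It holds for every such $F$, including those for which the flow is chaotic or has zero Lyapunov exponents. For $d=2$ and bounded $F$, Theorem \ref{plane} covers all hyperbolic $A$. We do not settle the case of mixed signs when $d\ge3$, and we use one more derivative of $F$ than \cite{FZZ}.

Zero exponents are the main difficulty, because they obstruct closing arguments and we may not perturb $F$. We change the invariant measure instead. Section 2 shows that the equation is triangular, and that on each nonlinear block two solutions and their derivatives can be steered independently. Section 3 reweights the solutions driven by a given noise, so that the zero exponents become negative while the noise keeps its law. Section 4 joins orbit segments of the new measure into one solution.

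Several ideas are borrowed. Lie algebras generated by translates of a vector field were studied on tori in \cite{AK}, and the maximal rank argument is Krener's \cite{Kr}. The behaviour of the two-point motion near the diagonal goes back to Baxendale and Stroock \cite{BS}. A drift which is invisible in the filtration of the observed process is familiar from Kyle's model of insider trading \cite{Ky}. The closing argument follows Katok \cite{Ka}, with charts discretized as by Sarig \cite{Sa}.

\section{Averaging by the Noise and the Structure of the Drift}

Conditions (P), (N) and (F) are in force, except in Theorem \ref{example}. The letters $C,c$ denote positive constants which may change from line to line. Put $T_t=e^{-At}$ and $Q=T_\tau$. Let $P^+,P^-$ be the stable and unstable projections of $T_t$, and
$$Y_1(t)=\int_{-\infty}^tT_{t-s}P^+B_0(s)\,dW(s)-\int_t^\infty T_{t-s}P^-B_0(s)\,dW(s).$$
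The substitution $z=T_{-t}u$ turns \eqref{sde} into
\begin{equation}\label{z}
z(t)=x+w(t)+\int_0^tG(s,z(s))\,ds,\qquad G(t,z)=T_{-t}F(t,T_tz),
\end{equation}
with $w(t)=\int_0^tT_{-s}B_0\,dW$. Note that $G(t+\tau,z)=Q^{-1}G(t,Qz)$. Equation \eqref{z} makes sense for every {\it path}, that is, every continuous $w$ with $w(0)=0$. Its solution $\phi^t_w(x)$ is $C^2$ in $(w,x)$. For fixed $t$, the first two $x$-derivatives of $\phi_w^t$ and of its inverse are bounded uniformly in $(w,x)$.

The {\it blocks} $\omega_n(t)=\int_0^tT_{-s}B_0(s)\,dW(n\tau+s)$, $0\le t\le\tau$, are independent and identically distributed. From now on $\omega=(\omega_n)_{n\in\mathbb Z}$, $\theta$ is the shift, and a path on $[0,n\tau]$ is identified with its $n$ blocks. Put
$$\varphi^n_\omega=u(n\tau,0,\cdot,\omega)=Q^n\phi_w^{n\tau},\qquad \Theta(\omega,x)=(\theta\omega,\varphi^1_\omega x).$$
An {\it invariant measure} is a $\Theta$-invariant probability $\nu(d\omega,dx)=P(d\omega)\nu_\omega(dx)$. It suffices to find a {\it random fixed point}, that is, a measurable $y$ with $\varphi^1_\omega y(\omega)=y(\theta\omega)$ a.s. Then $Y(t,\omega)=u(t,0,y(\omega),\omega)$, $t\in\R$, is a random periodic solution.

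By Condition (N), for every subspace $E$ the $E$-valued Cameron--Martin paths are dense among all $E$-valued paths. In particular, nonempty open sets of paths have positive probability.

Let $\g$ be the Lie algebra generated by the matrices $\nabla G(t,z)$, $t>t_0$, $z\in\R^d$. Increasing $t_0$ by $\tau$ gives the subalgebra $Q^{-1}\g Q$, which has the same dimension. So $\g$ is independent of $t_0$ and is normalized by $Q$. If $\g E\subset E$, then \eqref{z} descends to $\R^d/E$.

\begin{lem}\label{avg}
(a) Let $\g E\subset E$ and $y\in\phi^t_w(x)+E$. There are $E$-valued paths $h_k$ such that the maps $E\ni v\mapsto\phi^t_{w+h_k}(x+v)$ converge to $y+v$ in $C^2_{\rm loc}$.

(b) If $E=\R^d$, $z\in\R^d$ and $0<s<s+\delta<t$, the limit may be replaced by $y+g_\delta(v)$, where $g_\delta(0)=0$ and $g_\delta(v)=v+\delta(G(s,z+v)-G(s,z))+o(\delta)$ in $C^1_{\rm loc}$.
\end{lem}
\pf Let $z(s)=\phi^s_w(x)$. For any $E$-valued path $\gamma$, the function $z+\gamma$ solves \eqref{z} with noise $w+h$, where $h=\gamma-\int_0^\cdot(G(s,z+\gamma)-G(s,z))\,ds$ is $E$-valued. The deviation $v\in E$ of another solution satisfies
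$$\dot v=G(s,z+\gamma+v)-G(s,z+\gamma).$$
Let $\gamma$ end at $y-z(t)$ and oscillate, so that $ds\,\delta_{\gamma(s)}$ tends to the product of $ds$ and the uniform law on a cube in $E$. By the Arzel\`a--Ascoli theorem and uniqueness, applied also to the variational equations, the flow converges in $C^2_{\rm loc}$ to that of the averaged field. This field vanishes at $v=0$. Its first two derivatives tend to zero locally uniformly as the cube grows, by the divergence theorem and Condition (F). This proves (a). For (b), use (a) on $[0,s]$ to reach the point $z$, hold the solution there on $[s,s+\delta]$, and use (a) again.
\epf

Averaging over large cubes also proves the following fact.

\medskip\noindent{\bf (Z)} {\it If a linear combination of derivatives of sublinear functions, taken in directions of $E$, is constant along $E$, then it is zero.}
\medskip

In the rest of this section and in Section 3, {\it the eigenvalues of $A$ have positive real parts}. Put $q=d!$ and $S=Q^q$. A subspace is called {\it invariant} if $\g$ and $S$ preserve it.

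\begin{lem}\label{span}
(a) A closed subgroup $\Gamma\subset\R^d$ with $S\Gamma\subset\Gamma$ is a subspace.

(b) Let $D\subset\R^d\times\R^d$ be closed and mapped into itself by every $\varphi^q_\omega\times\varphi^q_\omega$. Then $N={\rm span}\{x'-x:(x,x')\in D\}$ is invariant. If the hypothesis holds for $\varphi^1_\omega$, then also $QN=N$.
\end{lem}
\pf (a) The identity component $\Gamma^0$ is a subspace, it is open in $\Gamma$, and $S\Gamma^0=\Gamma^0$. Since $S^n\to0$, we get $\Gamma=\Gamma^0$.

(b) By Lemma \ref{avg}(a), $S$ (respectively $Q$) maps the set of differences into itself. By (a), the differences generate a dense subgroup of $N$. For each difference $\Delta$, Lemma \ref{avg}(b) gives $g_\delta(\Delta)\in N$, and hence $G(s,z+\Delta)-G(s,z)\in N$. So $G$ modulo $N$ is constant along $N$.
\epf

A {\it factor} is a quotient $U=E/E'\neq0$ of invariant subspaces with no invariant subspace strictly between them. Let $M_U(t,z)$ and $J^t_w(x)$ be the maps induced on $U$ by $\nabla G(t,z)$ and $D\phi^t_w(x)$. They depend on $z,x,w$ only modulo $E'$. The factor is {\it trivial} if $M_U\equiv0$. Put
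$$\Pi_U=\{\Delta\in\R^d:\ M_U(t,\cdot+\Delta)=M_U(t,\cdot)\ \hbox{for all }t>t_0\}.$$
Increasing $t_0$ by $q\tau$ replaces this closed group by $S^{-1}\Pi_U\supset\Pi_U$. So it is a subspace independent of $t_0$. If $U$ is nontrivial, then $E\not\subset\Pi_U$ by (Z).

We recall Cartan's classification in its real form \cite{SS,MT}. {\it Let $\s$ be a closed, transitive, infinite dimensional Lie algebra of formal vector fields whose linear isotropy algebra is irreducible and commutes with no complex structure. Then $\s$ consists of all fields, or of all fields which preserve a formal volume or symplectic form, either exactly or up to a constant factor. The algebras of all, of volume preserving and of Hamiltonian fields have no nontrivial closed ideals.}

\begin{thm}\label{control}
Let $U=E/E'$ be a nontrivial factor. Then $\g$ acts on $U$ as the Lie algebra of a group $\mathcal G$ equal to $GL^+(U)$, $SL(U)$ or $Sp(U)$. If $x'-x\notin\Pi_U$, then for every large $t$ there is a path $w$ such that
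\begin{equation}\label{end}
h\mapsto\big(\phi^t_{w+h}(x),J^t_{w+h}(x),\phi^t_{w+h}(x'),J^t_{w+h}(x')\big)
\end{equation}
is a submersion at $h=0$. Here $h$ is $E$-valued and positions are taken modulo $E'$, so the target is a translate of $(U\times\mathcal G)^2$.
\end{thm}
\pf Passing to the quotient, we assume $E'=0$.

\step1 {\it $\g$ is irreducible on $U$.} Conjugation by $Q$ permutes the isomorphism classes of composition factors of the $\g$-module $\R^d$. There are at most $d$ classes, so $S$ fixes each of them. Hence the sum of all submodules of $U$ isomorphic to a given irreducible submodule $U_0$ is invariant, and $U\cong U_0^r$. Thus $M_U={\rm diag}(M_0,\dots,M_0)$. On a coset of $U$, the $i$th component of $G$ depends only on the $i$th variable, and so does its derivative $M_0$. If $r>1$, then $M_0$ is constant along $U$, and (Z) makes $U$ trivial.

\step2 {\it The Lie algebra at one point.} Consider the bounded smooth vector fields on $U$
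$$\eta_z(y)=\int_{\R^d}\partial_vG(t,z+y+a)\rho(a)\,da,\qquad t>t_0,\ v\in U,\ \rho\in C_c^\infty(\R^d).$$
We call them generators. This family is independent of $z$ and closed under translations. Let $\s$ be the closed Lie algebra generated by their Taylor series at $0$ and by the constant fields. Comparing dimensions of spaces of jets, as for $\g$, shows that $\s$ is independent of $t_0$ and invariant under conjugation by $S$. By (Z), the matrices $\nabla\eta_z(0)$ have the same span as the values of $M_U$. The property $\nabla\eta\in\g|_U$ is preserved by brackets. So the linear isotropy algebra of $\s$ is $\g|_U$.

Some generator is nonconstant. If $\g|_U$ commuted with a complex structure, the generators would be bounded and holomorphic, which is impossible. Suppose $\dim\s<\infty$. The eigenvalues of $\eta\mapsto S^{-1}\eta(S\,\cdot)$ on homogeneous fields of degree $k$ tend to zero as $k\to\infty$. So the elements of $\s$ would have bounded degree. This would hold for the Taylor series of a generator at every point. The generators would then be bounded polynomials, which is again impossible. Hence Cartan's theorem applies.

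Suppose that $\s$ is defined by a form $\varpi$, with $L_\eta\varpi=\chi(\eta)\varpi$. As $\s$ contains the constant fields, $\varpi=e^{\chi(y)}\varpi_0$ with $\varpi_0$ constant. The algebra determines the form up to a scalar, so $\chi\circ S=\chi$ on $U$. Hence $\chi|_U=0$ and $\varpi=\varpi_0$. Each generator now has constant divergence, which is zero by (Z), so $\chi=0$. Thus $\s$ is the algebra of all, of divergence free, or of Hamiltonian fields for a constant form. This proves the first assertion.

\step3 {\it The Lie algebra at two points.} Let $z'-z\notin\Pi_U$. We claim that the closed algebra generated by the pairs $(v,v)$ and $(\eta_z,\eta_{z'})$ is $\s\times\s$. Both of its projections are onto, since continuous linear images of linearly compact spaces are closed. Their kernels are closed ideals of $\s$. So, if the claim fails, the algebra is the graph of a continuous automorphism $\alpha$ which fixes the constant fields.

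The proper subalgebra $\mathfrak b=\{\eta:\alpha(\eta)(0)=0\}$ contains all elements of $\s$ which vanish to some order $k$. Take $k\ge1$ minimal. For $v\ne0$, the operator $\partial_v$ maps the elements of $\s$ of degree $k$ onto those of degree $k-1$: integrate the components, the potential form or the Hamiltonian in the direction $v$. If some $\eta\in\mathfrak b$ had $\eta(0)=v\neq0$, brackets with $\eta$ would therefore contradict the minimality of $k$. So the elements of $\mathfrak b$ vanish at $0$.

For any $\eta\in\s$ we have $\eta-\alpha(\eta)(0)\in\mathfrak b$, and thus $\alpha(\eta)(0)=\eta(0)$. Since $\alpha$ commutes with every $\partial_v$, it is the identity. Hence $M_U(t,z+\cdot)-M_U(t,z'+\cdot)$ is constant along $U$. By (Z), $z'-z\in\Pi_U$, a contradiction.

\step4 {\it Maximal rank.} Among all $(t,w)$ with $\phi^t_w(x')-\phi^t_w(x)\notin\Pi_U$, choose $(t_0,w)$ at which \eqref{end} has maximal rank. A small ball of perturbations of that dimension is embedded as a relatively compact $C^1$ manifold $\Sigma$. We take it so small that the difference of the two positions stays away from $\Pi_U$.

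Continue the path to a time $t>t_0$, so that the flow from $t_0$ to $t$ is close to the translation by a given $a\in\R^d$. Let $\Phi^s$ be the induced flow from time $t_0$ on quadruples $(z,J,z',J')$. Its drift is the lift
$$\hat G=(G(z),M_U(z)J,G(z'),M_U(z')J').$$
Write $\hat v=(v,0,v,0)$. A smooth $U$-valued perturbation $h$ of the continuation moves the endpoint in the direction $D\Phi^t\int_{t_0}^t(D\Phi^s)^{-1}\widehat{h'(s)}\,ds$. By maximality this direction is tangent to $\Phi^t\Sigma$. So $(D\Phi^s)^{-1}\hat v$ is tangent to $\Sigma$, at every point, for all $s\in[t_0,t]$ and $v\in U$. The same holds for its derivative at $s=t$, which is $-(D\Phi^t)^{-1}(\partial_{\hat v}\hat G)(t,\Phi^t)$.

Letting the flow tend to the translation, by Lemma \ref{avg}, we find that the lift of $\partial_vG(t,\cdot+a)$ is tangent to $\Sigma$. Integrating in $a$, we see that the smooth lifts of all the pairs in Step 3 are tangent to $\Sigma$. Their flows preserve $\Sigma$ locally, so their brackets are tangent too. By Step 3, $\Sigma$ is open. The submersion property persists under any continuation of $w$.
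\epf

We shall also use the following property of the three groups.

\medskip\noindent{\bf (T)} {\it If $L,L'\subset U$ have complementary dimensions, then $gL\cap L'=0$ for all $g\in\mathcal G$ outside a closed null set.}
\medskip

By analyticity it is enough to find one such $g$, which is clear for $GL^+$ and $SL$. For $Sp$, suppose $0\ne v\in L\cap L'$, and take $a\notin L+L'$ with $\varpi(v,a)\ne0$. The transvection $y\mapsto y+\varpi(y,a)a$ lowers the dimension of the intersection, and we iterate.

\section{Markov Measures and Hyperbolic Invariant Measures}

Choose the inner product so that $\langle Ax,x\rangle\ge2a|x|^2$ with $a>0$. Since $|F(t,u)|\le a|u|+C$, Gronwall's inequality for $u-Y_1$ gives
\begin{equation}\label{rho}
|\varphi^n_\omega x|\le e^{-an\tau}(|x|+\varrho(\omega))+\varrho(\theta^n\omega),\qquad
\varrho=|Y_1(0)|+\int_{-\infty}^0e^{as}(a|Y_1(s)|+C)\,ds.
\end{equation}
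The variable $\varrho$ has Gaussian tails and depends only on the past blocks. Every invariant measure is carried by $\{|x|\le\varrho(\omega)\}$.

In this section one step means time $q\tau$, and $X_n=\varphi_\omega^{qn}x$. Thus $\E|X_n|\le\gamma^n|x|+b$ with $\gamma<1$.

Suppose that a $C^1$ function of $(w,\xi)$ is a submersion in $w$ at $(w_0,\xi_0)$. Then, for all $\xi$ near $\xi_0$, its law dominates a fixed multiple of volume on a fixed open set. To see this, split the noise into a finite dimensional Gaussian in Cameron--Martin directions and an independent remainder, and apply the inverse function theorem. We call this {\it minorization}.

The map $w\mapsto X_1$ is a surjective submersion. Hence all stationary laws of $X_n$ have full support and no two are mutually singular. By \eqref{rho} there is therefore exactly one, $\mu$, and it is also stationary for time $\tau$. The measures $\mu_\omega=\lim_n(\varphi^n_{\theta^{-n}\omega})_*\mu$ form the {\it Markov invariant measure} \cite[Section 1.7]{Ar}, which is ergodic for $\Theta^q$.

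The law $\mu^{(2)}=\E(\mu_\omega\otimes\mu_\omega)$ is stationary for the two-point motion. Put
$$V={\rm span}\{x'-x:\ (x,x')\in{\rm supp}\,\mu^{(2)}\}.$$
By Lemma \ref{span}, $V$ is preserved by $\g$ and $Q$. Almost every $\mu_\omega$ is carried by one coset $\bar Y(\omega)$ of $V$. This coset is a random fixed point of the equation on $\R^d/V$, and it depends only on the noise modulo $V$. If $V=0$ we are done, so assume $V\neq0$.

Let $U=E/E'$ be a nontrivial factor of dimension $m$. Let $\mathcal F_U$ be the manifold of complete flags $f=(f_j)$ in $U$, with $f_j^\perp=f_{m-j}$ in the symplectic case. In that case $S$ rescales the form, and we use a compatible inner product on $U$. Let $\sigma_j(J,f)$ be the logarithm of the norm of $J:f_j/f_{j-1}\to Jf_j/Jf_{j-1}$, and
$$\mathfrak a_U=\{\sigma(g,f):g\in\mathcal G,\ gf=f\}.$$
In the three cases this space is $\R^m$, $\{\sum a_j=0\}$ and $\{a_j+a_{m+1-j}=0\}$.

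Let $J_n\in S^n\mathcal G$ be the action of $D\varphi_\omega^{qn}(x)$ on $U$. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_m)$ be its Lyapunov exponents under the Markov measure. The process $\xi_n=(X_n,J_nf)$ is a Markov chain.

\begin{lem}\label{poisson}
There is a continuous $\psi:(\R^d/E')\times\mathcal F_U\to\mathfrak a_U$ such that, for every initial state,
$$\zeta_n=\sigma(J_n,f)-n\lambda+\psi(\xi_n)-\psi(\xi_0)$$
is an $\mathfrak a_U$-valued martingale. For some $\alpha>0$, the $C^\alpha$ norm of $\psi(x,\cdot)$ is at most $C(1+|x|)$. The coordinate $\psi_1$ depends on $f$ only through the line $f_1$.
\end{lem}
\pf Work modulo $E'$, and let $\mathcal P$ be the transition operator. By Theorem \ref{control}, each state has a neighbourhood on which some $\mathcal P^n$ is minorized. So there are one $n$ and finitely many nonzero measures such that, for $|x|\le K$, $\mathcal P^n(\xi,\cdot)$ dominates one of them. Take $K$ large and subtract the corresponding finite rank operator from $\mathcal P^n$. Since $\mathcal P^n|x|\le\gamma|x|+b$, the remainder has norm less than one in the supremum norm with weight $1+\delta|x|$, for small $\delta$. Thus $\mathcal P$ is quasi-compact. It is also power bounded, so the powers of $\tilde{\mathcal P}=(I+\mathcal P)/2$ converge geometrically.

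Let $\bar\sigma(\xi)=\E\sigma(J_1,f)$. An ergodic stationary law has $x$-marginal $\mu$ (modulo $E'$) and dominates a multiple of volume on an open set. By (T), almost every flag is in general position with respect to a given Oseledets filtration. For such flags $\sigma(J_n,f)/n\to\lambda$. Hence $\bar\sigma$ has mean $\lambda$ under every stationary law, and $\tilde{\mathcal P}^k\bar\sigma\to\lambda$.

Put $\psi=\frac12\sum_{k\ge0}\tilde{\mathcal P}^k(\bar\sigma-\lambda)$, so that $\psi-\mathcal P\psi=\bar\sigma-\lambda$. The $k$th term is continuous, bounded by $Ce^{-ck}(1+|x|)$, and $C^{k+1}$-Lipschitz in $f$. This gives the H\"older bound. Finally, $\sigma(J_1,f)$ is constant modulo $\mathfrak a_U$, so $\psi$ and $\zeta_n$ take values in $\mathfrak a_U$.
\epf

\begin{lem}\label{positive}
If $N$ is a maximal proper invariant subspace of $V$, then the factor $V/N$ is nontrivial and has $\lambda_1>0$.
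\end{lem}
\pf Condition $\mu^{(2)}$ on $\{x'-x\notin N\}$. This set has positive measure and is preserved by the flow. We obtain a stationary two-point chain $(X_n,X_n')$ with Gaussian tails. Let $y_n\ne0$ be the class of $X_n'-X_n$ in $V/N$. If the factor were trivial, then $y_n=S^ny_0\to0$, contradicting stationarity. So it is nontrivial. Suppose $\lambda_1\le0$.

Put $r_n=-\log|y_n|$ and $p(r)=P(r_0>r)$. The increments of $r_n$ are bounded. Fix a large $K$. By Lemma \ref{avg}, with positive probability one step maps the ball $B_K$ into itself and is a uniform contraction on $B_{2K}$. Repeating such steps shows that $p(r)\ge ce^{-Cr}$ for $r\ge0$.

Let $R_n=r_n-\psi_1(X_n,\R y_n)$. Each step acts on $y_n$ by its derivative, up to an error $O(|y_n|^2)$. By Lemma \ref{poisson}, $R_{n+1}-R_n$ is the sum of a term with conditional mean $-\lambda_1\ge0$ and an error $\varepsilon_n$ with
$$|\varepsilon_n|\le C(1+|X_{n+1}|)\min(1,e^{-\alpha r_n}).$$
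For any level $l$, the variables $(R_n-l)^+$ and $(R_0-l)^+$ have the same law and an integrable difference. So this difference has mean zero. It is at least $1_{\{R_0>l\}}(R_n-R_0)+1_{\{R_0\le l,\,R_n\ge l+1\}}$. Therefore
\begin{equation}\label{flux}
P(R_0\le l,\ R_n\ge l+1)\le\sum_{j<n}\E\big(|\varepsilon_j|1_{\{R_0>l\}}\big).
\end{equation}

For large $r$ put $s=r^{2/3}$, $l=r+C_0s$ and $n=\lceil C_1s\rceil$. Here $C_0$ is such that $|\psi|\le C_0s$ for $|x|\le s$, and $C_1$ is large. Suppose that $r-1<r_0\le r$ and $|X_0|\le s$. Then $R_0\le l$. With probability at least $1/2$, $X$ lies in $B_K$ after $O(\log r)$ steps. Contracting steps from then on give $R_n\ge l+1$. So the left side of \eqref{flux} is at least
$$e^{-Cs}\big(p(r-1)-p(r)-Ce^{-cs^2}\big).$$
If $R_0>l$ and $|X_0|\le s$, then $r_0>r$. So the right side is at most $e^{-\alpha r+Cs}p(r)+Ce^{-cs^2}$. Since $s^2=r^{4/3}$ and $p(r)\ge ce^{-Cr}$, it follows that
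$$p(r-1)\le(1+e^{-\alpha r/2})\,p(r)\qquad\hbox{for all large }r.$$
The product of these factors over integers $r$ converges. This contradicts $p(r)\to0$.
\epf

\begin{lem}\label{drift}
Let $N_i$ be finitely many maximal proper invariant subspaces of $V$, and $\mathcal O=\{(x,x'):x'-x\in V\setminus\bigcup N_i\}$. There are a symmetric function $\mathcal V\ge0$ on $\mathcal O$ with compact sublevel sets, and a constant $b_0$, such that
$$\E\mathcal V(X_n,X_n')\le\tfrac14\mathcal V(x,x')+b_0\quad\hbox{on }\mathcal O$$
for arbitrarily large $n$. Moreover, $\mathcal V\le C(1+|x|+|x'|)(1+\sum_i{\rm dist}(x'-x,N_i)^{-p})$ with $p<1$.
\end{lem}
\pf Fix $i$, and let $y$ be the class of $x'-x$ in $V/N_i$. Put $l=\min(n,\log(1+|x|))$. After $C\log(1+|x|)$ steps, $\E|X|$ is bounded. Lemma \ref{poisson} and Jensen's inequality therefore give
$$\E\log\frac{|J_ny|}{|y|}\ge n\lambda_1-C-Cl,\qquad \E\log\frac{1+|X_n|}{1+|x|}\le C-cl.$$
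Let $\mathcal W_i=-\log|y|+K\log(1+|x|)$. Choose $K$ large, then $n$ large, then $\delta$ small. Since $\lambda_1>0$, the increment of $\mathcal W_i$ over $n$ steps has mean at most $-1$ whenever $|y|\le\delta$. Its absolute value is at most $C_n+K\log(1+\|w\|_\infty)$. So, for small $p$ with $pK\le1$, the mean of $e^{p\mathcal W_i}$ after $n$ steps is at most $(1-p/2)e^{p\mathcal W_i}$ if $|y|\le\delta$. Otherwise it is at most $C(1+|x|)$. Take
$$\mathcal V=\sum_i\big(e^{p\mathcal W_i(x,x')}+e^{p\mathcal W_i(x',x)}\big)+C'(|x|+|x'|)$$
with $C'$ large, and iterate.
\epf

Fix invariant subspaces $0=E_0\subset E_1\subset\dots\subset E_{i_0}=V$ whose quotients $U_i=E_i/E_{i-1}$ are factors. Let $k_i$ be the number of positive exponents on $U_i$ under the Markov measure.

\begin{thm}\label{hyp}
There is an ergodic invariant measure $\nu$ with $\nu_\omega(\bar Y(\omega))=1$ such that, $\nu$-a.s., $D\varphi^{qn}$ has exactly $k_i$ positive exponents and no zero exponent on each $U_i$.
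\end{thm}
\pf On a trivial factor all exponents are negative. Below, $i$ runs over the nontrivial factors. A state $\xi$ now consists of $x$ and one flag in each of them. We collect their vectors $\sigma,\lambda,\zeta_n$, so that $\zeta_n\in\mathfrak a=\bigoplus\mathfrak a_{U_i}$.

Define $e\in\mathfrak a$ by taking $(-1,\dots,-1)$ for $GL^+$, $(-1,\dots,-1,m-1)$ for $SL$, and $(-1,\dots,-1,1,\dots,1)$ for $Sp$. Since $|\det S|_{U_i}|<1$, the last exponent is negative for $SL$, and the last $m/2$ exponents are negative for $Sp$. So $e$ is negative in every coordinate where $\lambda$ is zero.

\step1 {\it Independence of two solutions.} Consider the pairs whose difference remains in $V\cap\Pi_{U_i}$ at every step, for every noise. By Lemma \ref{span}, their differences span a proper invariant subspace of $V$. Let $N_i$ be a maximal one containing it, and apply Lemma \ref{drift}. Let $\mathcal K$ be the compact set of pairs of states with $\mathcal V\le10b_0$.

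For $(\xi,\xi')\in\mathcal K$ put $Z=(\zeta_n(\xi,w),\zeta_n(\xi',w))\in\mathfrak a^2$. We claim that $Z$ has nondegenerate covariance for large $n$. Suppose that a nonzero linear functional of $Z$ vanishes almost surely, and hence for all $w$. Let $i$ be the smallest index which it involves. Some noise takes the difference of the two points out of $\Pi_{U_i}$, and then Theorem \ref{control} applies.

We can thus use $E_i$-valued perturbations which keep both endpoints modulo $E_{i-1}$ and both final flags in $U_i$, and which multiply the two derivatives on the right by arbitrary elements near the identity in the stabilizers of the initial flags. This moves the $i$th component of $Z$ through an open subset of $\mathfrak a_{U_i}^2$. The components with larger index do not change, a contradiction.

The covariance is continuous in $(\xi,\xi')$ and increasing in $n$. So we can fix $n=n_0$, as in Lemma \ref{drift}, for which it is nondegenerate on all of $\mathcal K$. For large $L$, the truncation $\tilde Z=Z1_{\{\|w\|_\infty\le L\}}$ also has an invertible matrix $\mathcal C=\E\tilde Z\tilde Z^T$ on $\mathcal K$. Put
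$$H(\xi,\xi',w)=\big\langle\mathcal C^{-1}(e,-e),\tilde Z-\E\tilde Z\big\rangle\quad\hbox{on }\mathcal K,$$
and $H=0$ elsewhere. Then $H$ is bounded, and
\begin{equation}\label{H}
H(\xi',\xi,w)=-H(\xi,\xi',w),\qquad \E H=0,\qquad \E\big(H\,\zeta_{n_0}(\xi,w)\big)=e\,1_{\mathcal K}(\xi,\xi').
\end{equation}

\step2 {\it A change of measure which preserves the noise.} Let $w_0,w_1,\dots$ be the noise on consecutive intervals of $n_0$ steps, and let $\Phi_w$ be the corresponding map on states. Fix $\beta>0$ with $\beta\|H\|_\infty\le1/3$, so small that adding $\beta e$ changes the sign of no nonzero coordinate of $n_0\lambda$.

Let $\pi_0$ be the uniform law on the unit ball of $\bar Y(\omega)$ around its point of least norm, with fixed flags. It depends only on the past noise. Define
$$h_j(\xi,w)=\beta\int H(\xi,\xi',w)\,\pi_j(d\xi'),\qquad \pi_{j+1}=(\Phi_{w_j})_*\big((1+h_j(\cdot,w_j))\pi_j\big).$$
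By antisymmetry, every $\pi_j$ is a probability measure, whatever the noise.

Define a probability $\tilde P$ as follows. The past noise has its usual law and, given this noise, $\xi_0$ has law $\pi_0$. Given everything before it, $w_j$ has density $1+h_j(\xi_j,\cdot)$ with respect to its usual law, and $\xi_{j+1}=\Phi_{w_j}\xi_j$. This is a probability density because $\E H=0$.

The measure $\prod_{k<j}(1+h_k(\xi_k,w_k))\,\pi_0(d\xi_0)$ is mapped to $\pi_j$ by $\xi_0\mapsto\xi_j$, so it has mass one. Hence {\it under $\tilde P$ the noise still has law $P$}, and $\pi_j$ is the conditional law of $\xi_j$ given the noise before $w_j$.

By \eqref{H}, the conditional mean of $\zeta_{n_0}(\xi_j,w_j)$, given everything before $w_j$, is $c_je$, where
$$c_j=\beta\,\pi_j\{\xi':(\xi_j,\xi')\in\mathcal K\}\in[0,\beta].$$
Let $v_j=\E\iint\mathcal V\,d\pi_j\,d\pi_j$. Then $v_0<\infty$, and $v_{j+1}\le\frac12v_j+2b_0$ because $(1+\beta\|H\|_\infty)^2\le2$. So $v_j\le5b_0$ for large $j$. By Markov's inequality, $\tilde\E c_j\ge\beta/2$ for these $j$.

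\step3 {\it The invariant measure.} By \eqref{rho}, the positions in $\xi_j$ are bounded in $L^2(\tilde P)$. Let $\hat\nu$ be a limit point of the Ces\`aro means of the laws of $(\theta^{qn_0j}\omega,\xi_j)$. It is invariant under $n_0$ steps and has noise marginal $P$. This marginal is fixed, so integrals of bounded functions which are measurable in $\omega$ and continuous in $\xi$ converge. In particular $x\in\bar Y(\omega)$ for $\hat\nu$-almost every point.

By the $L^2$ bound for martingales, the average of $\sigma$ over the intervals $j,\dots,j+k-1$ equals
$$n_0\lambda+\frac{c_j+\dots+c_{j+k-1}}{k}\,e+O(k^{-1/2})$$
in $L^1(\tilde P)$, uniformly in $j$. This average is a bounded continuous function of $(\theta^{qn_0j}\omega,\xi_j)$. So the Birkhoff average of $\sigma$ under $\hat\nu$ is $n_0\lambda+\bar ce$, where $0\le\bar c\le\beta$ and $\bar c$ has mean at least $\beta/2$.

Take an ergodic component with $\bar c>0$, and let $\nu_0$ be its projection to $\Omega\times\R^d$. The flags make the cocycles triangular, so the exponents of $\nu_0$ on these factors are the coordinates of $\lambda+\bar ce/n_0$. They have the required signs.

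Finally, let $\nu$ be the average of $\Theta^j_*\nu_0$, $0\le j<qn_0$. The exponents of $\Theta_*^j\nu_0$ on $U_i$ are those of $\nu_0$ on $Q^{-j}E_i/Q^{-j}E_{i-1}$. By the Jordan--H\"older theorem, this factor is isomorphic to some $U_{i'}$ as a module over $\g$ and $S$. The same reasoning for the $\Theta$-invariant Markov measure gives $k_{i'}=k_i$.
\epf

\section{Hyperbolic Invariant Measures and Random Periodic Solutions}

For the moment $A$ is any hyperbolic matrix. Let $V$ be a subspace preserved by $\g$ and $Q$. Let $\bar Y$ be a random fixed point modulo $V$ which depends only on the noise modulo $V$. Let $\nu$ be an ergodic invariant measure carried by the cosets $\bar Y(\omega)$, with no zero exponent on $V$. We identify each coset with $V$ by orthogonal projection, and write $\varphi_\omega^{m,n}:V\to V$ for the flow from time $m\tau$ to time $n\tau$. Now $X_j=\varphi^j_\omega x$.

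Lyapunov inner products and the tempering kernel lemma \cite{KM} provide $\kappa_0<1$ and, for every $\varepsilon>0$, a stationary sequence of affine charts $z=(z^s,z^u)$ centred at $X_j$, in which
$$\varphi_\omega^{j,j+1}(z)=(D^s_jz^s,D^u_jz^u)+R_j(z),\qquad \|D^s_j\|,\ \|(D_j^u)^{-1}\|\le\kappa_0,\qquad \|R_j\|_{C^2(B)}<\varepsilon.$$
Here $B$ is the unit ball of the norm $\max(|z^s|,|z^u|)$. Fix $\varepsilon$ with $\kappa=\kappa_0+\varepsilon<1$.

The bound on $R_j$ is an open condition on two consecutive charts. We may therefore move each chart, measurably, into a countable set of charts, staying within the tolerances of both adjacent steps and keeping $X_j$ in the interior of $B$. One chart then occurs with positive probability. The times at which it occurs are the {\it visits}. They form a set $c(x)=c(\omega,x)\subset\mathbb Z$ of constant positive density.

Given $m<n$ and $(a,b)\in B$, the equations
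$$z^s_m=a,\quad z^u_n=b,\quad z^s_{j+1}=D_j^sz^s_j+R^s_j(z_j),\quad z_j^u=(D^u_j)^{-1}(z^u_{j+1}-R^u_j(z_j))$$
define a $\kappa$-contraction on sequences in $B$. So they determine an orbit segment. The map $(a,b)\mapsto(z^s_n,z^u_m)$ is $\kappa$-Lipschitz and is bounded in $C^2$ uniformly in $m,n$.

Each iteration of the contraction propagates data by one step, so data at distance $k$ have an effect $O(\kappa^k)$. As $n\to\infty$, $z^u_m$ therefore converges in $C^1$ to a function of $a$ alone. Its graph over $|a|<1$ is the local stable manifold $W^s_m(\omega,x)$. Letting $m\to-\infty$ defines $W^u_n(\omega,x)$ in the same way. These manifolds pass through the orbit and are tangent there to the Oseledets spaces $E^s$ and $E^u$. Two manifolds {\it cross} if they have a transversal intersection.

For each $k$ choose a countable dense set $\mathcal H_k$ of $V$-valued Cameron--Martin perturbations of the blocks $-k,\dots,-1$, and put $\mathcal H=\bigcup\mathcal H_k$. Such perturbations do not change $\bar Y$ at any time. For almost every $\omega$, any given almost sure property holds at all the points $\omega+h$, $h\in\mathcal H$.

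\medskip\noindent{\bf Condition (C)} {\it For $\nu$-a.e.\ $(\omega,x)$ there is $h\in\mathcal H$ with the following property. For $\nu_{\omega+h}$-a.e.\ $x'$ there are $k$ and $h'\in\mathcal H_k$ such that $\varphi^{-k,0}_{\omega+h'}W^u_{-k}(\omega,x)$ crosses both $W^s_0(\omega,x)$ and $W^s_0(\omega+h,x')$.}

\begin{thm}\label{close}
Under Condition (C) there is a random fixed point.
\end{thm}
\pf
\step1 {\it An order on times.} For $m<n$, write $m\prec n$ if there is a $\kappa$-Lipschitz map $\Gamma:B\to B$ such that, in the distinguished chart,
$$\varphi^{m,n}_\omega(a,b')=(a',b)\qquad\hbox{whenever }\Gamma(a,b)=(a',b').$$
This relation depends only on $\varphi^{m,n}_\omega$. The admissible maps $\Gamma$ lie in a compact set and the condition is closed. So the relation is measurable, and $\Gamma$ can be selected measurably. The relation is transitive, as one sees by solving for the intermediate point with the contraction principle. Any two visits of one orbit are related.

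Suppose that $\varphi^{-k,0}_{\omega+h'}W^u_{-k}(\omega,x)$ crosses the manifold $W^s_0$ of either orbit in Condition (C). We claim that, for the noise $\omega+h'$, all sufficiently early visits $m$ of $x$ precede all sufficiently late visits $n$ of that orbit.

Indeed, prescribe $z^s_m=a$ and $z^u_n=b$, and match the segments on $[m,-k]$ and $[0,n]$ through $\varphi^{-k,0}_{\omega+h'}$. This is an equation for $(z^u_{-k},z^s_0)$. As $m\to-\infty$ and $n\to\infty$, it converges in $C^1$ to an equation which is independent of $(a,b)$ and has a nondegenerate solution. By the implicit function theorem, it eventually has a solution which is $1$-Lipschitz in $(a,b)$. Then $(z^s_n,z^u_m)$ is $\kappa$-Lipschitz, as claimed.

\step2 {\it Classes.} Put $I(x)=\{m:m\prec n\hbox{ for some }n\in c(x)\}$. Let $x,x'$ be independent with law $\nu_\omega$. Suppose that $m\preceq n$ for some $m\in c(x)$ and $n\in c(x')$. By Poincar\'e recurrence this happens arbitrarily far in both directions of time, so $I(x)\subset I(x')$. The two sets have the same density, by ergodicity. A stationary random set of density zero is empty, so $I(x)=I(x')$.

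Among sufficiently many independent points, two must have a common visit. Hence $I$ takes only finitely many values under $\nu_\omega$. These values divide the points into {\it classes}, whose number is a.s.\ constant. Let $\Lambda_i(\omega)$ be the set of times which are visits for a set of positive measure in class $i$, and let $\Lambda=\bigcup\Lambda_i$.

Let $\ell(m,x)$ be the least $\ell$ such that $c(x)\cap[m-\ell,m+\ell]$ contains elements $m'\prec m\prec m''$. By the recurrence just used, $\ell(m,x)<\infty$ for $m\in\Lambda_i$ and almost every $x$ in class $i$. By stationarity, the density of $\{n:L<\ell(n,x)<\infty\}$ tends to zero as $L\to\infty$. Consequently:
\begin{itemize}
\item[(i)] if $m\in\Lambda_i$, $n\in\Lambda_j$ and $m\preceq n$, then $i=j$;
\item[(ii)] each $m\in\Lambda_i$ precedes all later elements of $\Lambda_i$ outside a set of density zero.
\end{itemize}

\step3 {\it There is only one class.} Take $\omega,x,h,x',h'$ as in Condition (C), and put $\omega'=\omega+h$, $\omega''=\omega+h'$. The sets $\Lambda(\omega),\Lambda(\omega'),\Lambda(\omega'')$ differ by sets of density zero. To see this, approximate the event $\{0\in\Lambda\}$ by events which depend on finitely many blocks, and use Birkhoff's theorem. Also, the order on positive times is the same for the three noises.

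The positive visits of $(\omega,x)$ form a chain. By (i), up to density zero they lie in a single $\Lambda_j(\omega')$, and $j$ does not depend on $x'$.

For the noise $\omega''$, Step 1 gives an early visit in $\Lambda(\omega'')$ which precedes all late visits of both $(\omega,x)$ and $(\omega',x')$. By (i), up to density zero these late visits lie in a single $\Lambda_i(\omega'')$. By (ii), there are a visit $m>0$ of $(\omega,x)$ in $\Lambda_j(\omega')$ and a visit $n$ of $(\omega',x')$ with $m\prec n$. By (i) for $\omega'$, the point $x'$ belongs to class $j$. This holds for almost every $x'$, so there is one class.

\step4 {\it The fixed point.} For large $L$, the stationary set
$$\{m:\ \nu_\omega(\ell(m,\cdot)\le L)>1/2\}$$
has positive density. Any two of its elements at distance greater than $2L$ are related, since a common $x$ serves for both. As $\theta$ is aperiodic, the set has a stationary subset $\{m_j\}$ of positive density, determined by $\omega$, with gaps greater than $2L$.

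Let $\Gamma_j$ be the map selected for $m_j\prec m_{j+1}$. The system $(a_{j+1},b_j)=\Gamma_j(a_j,b_{j+1})$ is a contraction on $B^{\mathbb Z}$. Its unique solution gives an orbit through the points $(a_j,b_j)$ at the times $m_j$. This orbit is measurable and commutes with the shift. Its value at time $0$ is a random fixed point.
\epf

We can now prove the main result.

\begin{thm}\label{main}
Assume Conditions (P), (N) and (F). If the real parts of the eigenvalues of $A$ are all positive or all negative, then \eqref{sde} has a random periodic solution of period $\tau$.
\end{thm}
\pf Reversing time if necessary, we assume that the real parts are positive. Take $V\neq0$, $\bar Y$ and $\nu$ from Section 3. We verify Condition (C).

For each nontrivial $U_i$, Theorem \ref{control} gives a ball of initial points and an open set of paths on which the derivative on $U_i$ is a submersive function of $E_i$-valued perturbations. By Lemma \ref{avg}, another open set of paths maps a given large ball into that ball. We have $|X_j|\le\varrho(\theta^j\omega)$, and $\varrho$ depends only on the past. So almost every orbit passes through such a configuration at infinitely many negative multiples of $q$.

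Fix $k\in q\mathbb N$ such that $[-k,0)$ contains one for each $i$. Let $J_i$ be the action of $D\varphi^{-k,0}_{\omega+h}(X_{-k})$ on $U_i$. An $E_i$-valued perturbation does not affect $J_j$ for $j>i$. Hence the joint map $h\mapsto(J_i)_i$, on $V$-valued perturbations, is a submersion at $0$.

The manifold $\varphi_\omega^{-k,0}W^u_{-k}$ crosses $W^s_0$ at $x$. Choose $\delta>0$ such that a crossing persists when the map is changed by at most $3\delta$ in $C^1$ near $W^u_{-k}$. Choose $k'$ with $2\|Q^{k'}\|\varrho(\theta^{-k'}\omega)<\delta$. Lemma \ref{avg}(a), with $E=V$, gives $h\in\mathcal H_{k'}$ such that $\nu_{\omega+h}$ is carried by the ball of radius $\delta$ around $x$.

Let $x'$ be typical for $\nu_{\omega+h}$. By Theorem \ref{hyp}, the spaces $E^u(X_{-k})$ and $E^s(x')$ induce subspaces of dimensions $k_i$ and $\dim U_i-k_i$ in each $U_i$. By (T), an arbitrarily small perturbation on $[-k,0)$ makes the image of the first complementary to the second in every $U_i$, and therefore in $V$.

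Next add a $V$-valued perturbation concentrated just before time $0$. In the limit it composes the map with a translation, which we choose so that $X_{-k}$ is sent to $x'$. The resulting map is within $2\delta$ of $\varphi^{-k,0}_\omega$. It takes $W^u_{-k}$ across both stable manifolds. Crossing is an open condition, so some $h'\in\mathcal H_k$ does the same. Theorem \ref{close} completes the proof.
\epf

\begin{rmk}\rm
By \eqref{rho} and its time reversal, the solution is tempered from above. Letting the initial time tend to $\mp\infty$ in the variation of constants formula gives the integral equation of \cite{FZZ},
\begin{equation}\label{ie}
Y(t)=Y_1(t)+\int_{-\infty}^tT_{t-s}P^+F(s,Y(s))\,ds-\int_t^\infty T_{t-s}P^-F(s,Y(s))\,ds.
\end{equation}
\end{rmk}

\section{Weakening the Conditions on $A$ and $B_0$}

We first remove the restriction on the signs in the plane.

\begin{thm}\label{plane}
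Let $d=2$, let $A$ be any hyperbolic matrix, and assume Conditions (P), (N) and (F) with $F$ bounded. Then \eqref{sde} has a random periodic solution of period $\tau$.
\end{thm}
\pf By Theorem \ref{main} we may take $A$ diagonal, with a stable horizontal coordinate $x^s$ and an unstable vertical coordinate $x^u$.

\step1 {\it Bounded solutions.} For almost every fixed $\omega$, the Schauder--Tychonoff theorem gives a solution of \eqref{ie}. The solutions of \eqref{ie} are exactly the entire solutions with $u-Y_1$ bounded, and all of them satisfy $|u-Y_1|\le C$. Their values at time $0$ form a nonempty compact invariant random set $K(\omega)$.

If one off-diagonal entry of $\nabla F$ vanishes identically, the flow preserves a lexicographic order. The largest point of $K(\omega)$ is then a random fixed point. Assume that neither entry vanishes identically. Let $\nu$ be an ergodic invariant measure carried by $K$; see \cite[Section 1.6]{Ar}.

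\step2 {\it $\nu$ is hyperbolic.} Over one period, $x^u$ is multiplied by a number greater than one, and a nondegenerate Gaussian and a bounded term are added. For large $R$, the function $\mathcal W=\min(1,R/|x^u|)$ therefore satisfies $\E\mathcal W(\varphi^1_\omega x)\le\gamma\mathcal W(x)$ with $\gamma<1$. So the expected area of $\{x:|x|\le R,\ |\varphi^n_\omega x|\le R\}$ is $O(\gamma^n)$.

Suppose that $\nu$ has no positive exponent, and let $\varepsilon>0$. Along almost every orbit, $\|D\varphi_\omega^{j,k}(X_j)\|\le C(\omega,x)e^{\varepsilon n}$ for $0\le j\le k\le n$. By variation of constants and induction, for large $n$ the ball of radius $e^{-3\varepsilon n}$ around $x$ stays within $2C(\omega,x)e^{-2\varepsilon n}$ of the orbit until time $n$. For large $R$ the expected area is then at least $ce^{-6\varepsilon n}$. This is a contradiction for small $\varepsilon$. So there is a positive exponent and, by time reversal, a negative one.

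\step3 {\it Condition (C), with $V=\R^2$.} By Lemma \ref{avg}, the noise in one block can approximate any affine map with linear part $Q$. By our assumption on $\nabla F$, it can also approximate arbitrarily small modifications of such a map which keep its value at a given point and tilt a given axis there.

First modify block $-1$ so that, for the resulting map $\Psi$, the curve $\Psi^{-1}W_0^s(\omega,x)$ is not vertical at $x_*=\Psi^{-1}x$. This curve then crosses all vertical lines within some distance $\delta$ of $x_*$.

Next modify the blocks $-k,\dots,-2$ so that their flow approximates $v\mapsto x_*+Q^{k-1}v$. The points of $K$ satisfy $|x^s|\le C+|Y_1^s(-k\tau)|$ at time $-k$ and $|x^u|\le C+|Y_1^u(-\tau)|$ at time $-1$. Neither bound depends on these blocks. Since $F$ is bounded, their flow stays within a distance $C_k$ of the affine map on the whole plane. The two bounds therefore confine $K$ at time $-k$ to a fixed compact set, on which the approximation is uniform. For large $k$ we obtain $h\in\mathcal H$ such that $\Psi^{-1}K(\omega+h)$ lies within $\delta$ of the vertical line through $x_*$.

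Let $x'$ be typical for $\nu_{\omega+h}$, and put $x_*'=\Psi^{-1}x'$. In block $-2$ use $v\mapsto x_*'+Qv$, slightly tilted at $0$ if necessary. The image of the vertical axis then crosses both $\Psi^{-1}W^s_0(\omega,x)$ and $\Psi^{-1}W^s_0(\omega+h,x')$.

By recurrence, the pointed curves $(W^u_{-k},X_{-k})$ of the original orbit converge in $C^1$ along some sequence $k\to\infty$. In block $-k$, send $X_{-k}$ to $0$ and make the limiting tangent line non-horizontal. In the blocks between $-k$ and $-2$ use $Q$. As $k\to\infty$, the images of $W^u_{-k}$ approximate every compact part of the vertical axis in $C^1$. This gives both crossings, and Theorem \ref{close} applies.
\epf

Finally we show that Condition (N) cannot be omitted. The example is in the spirit of Ochs and Oseledets \cite{OO}. It satisfies all the hypotheses of \cite[Theorem 2.4]{FZZ}.

\begin{thm}\label{example}
There is an equation \eqref{sde} in $\R^3$ with $\tau=\pi$ which has no random periodic solution of period $\tau$, although $A$ has eigenvalues $1,1\pm i$, $B_0$ is constant, and $F$ is smooth and bounded with all its derivatives.
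\end{thm}
\pf Let $\chi$ be smooth and odd, zero on $[-1,1]$, positive on $(1,\infty)$, and equal to $z$ for $z\ge2$. Let $\rho$ be smooth and even, positive on $(-1,1)$ and zero elsewhere. Write $u=(x,y)\in\R\times\mathbb C$ with $y=e^{it}(z_1+iz_2)$, and consider
$$dx=-x\,dt+dW,\qquad \dot z_1=-\chi(z_1)+\rho(z_1)\cos t\,\sin x,\qquad \dot z_2=-z_2.$$
Then $\dot y=(i-1)y+e^{it}\big(z_1-\chi(z_1)+\rho(z_1)\cos t\,\sin x\big)$. As a function of $(t,x,y)$, the last term is $\pi$-periodic and bounded with all its derivatives.

Along a random periodic solution, $x$ is the stationary Ornstein--Uhlenbeck process, and $z_1(n\pi)=(-1)^ng(\theta_{n\pi}\omega)$ for some measurable $g$. The events $|g|>1$, $|g|=1$ and $|g|<1$ are invariant, so one of them has probability one. In the first case the stationary sequence $|z_1(n\pi)|$ is strictly decreasing, which is impossible. In the second case $g\circ\theta_\pi=-g$, which contradicts the ergodicity of $\theta_{2\pi}$.

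In the third case, let $\Phi'=1/\rho$ on $(-1,1)$. The variables
$$\Phi(z_1(2n\pi))-\Phi(z_1(0))=\int_0^{2n\pi}\cos t\,\sin x(t)\,dt$$
are tight. However, the covariance of $\sin x(t)$ is $e^{-1/2}\sinh(e^{-|t|}/2)$, a positive combination of the functions $e^{-k|t|}$. Its Fourier transform is positive, so the variance of the integral is asymptotic to $cn$ with $c>0$. The central limit theorem for bounded, exponentially mixing stationary sequences \cite{IL} contradicts tightness.
\epf

\begin{rmk}\rm
Theorem \ref{close} does not depend on the signs of the spectrum. For mixed signs, however, there is no stationary law from which to start the construction of Section 3. Whether Theorem \ref{plane} holds for $d\ge3$ is left open.
\end{rmk}

\end{document}
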